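\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\bt}{{\bf t}}
\newcommand{\sH}{{\sf H}}
\newcommand{\se}{{\sf e}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cP}{{\cal P}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}

\title{The master $T$-operator at arbitrary level\\ and a quantum KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexandrov, Leurent, Tsuboi and Zabrodin proved that the master $T$-operator of the twisted Gaudin model obeys the bilinear identity of the KP hierarchy. We extend this theorem from the critical level to the Knizhnik--Zamolodchikov connection with any complex parameter $\kappa$, and we prove a converse. For $\kappa\ne0$ the $T$-operators no longer commute, but the bilinear identity survives with the Miwa shifts multiplied by $1-\kappa$. For every $\kappa$, each solution of this identity that is a monic polynomial of degree $n$ in the first time, with coefficients in any associative algebra, comes from the $n$-particle Calogero--Moser system with Planck constant $\kappa$. Equivalently, the bilinear identity is a presentation of the spherical rational Cherednik algebra.
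\end{abstract}

\section{Introduction}

Three objects are compared in this paper:
\begin{itemize}
\item[(i)] the twisted Knizhnik--Zamolodchikov (KZ) connection $\kappa\p_{x_i}-H_i$, where $H_i$ are the Gaudin Hamiltonians;
\item[(ii)] the bilinear identity
\begin{equation}\label{qkp}
\oint_\infty e^{\xi(\bt-\bt',z)}\,T(\bt-r[z^{-1}])\,T(\bt'+r[z^{-1}])\,dz=0,
\qquad r=1-\kappa,
\end{equation}
for a series $T$ whose coefficients need not commute;
\item[(iii)] the quantum Calogero--Moser (CM) system with Planck constant $\kappa$.
\end{itemize}
Here $\bt=(t_1,t_2,\dots)$, $\xi(\bt,z)=\sum_k t_kz^k$ and $[a]=(a,a^2/2,a^3/3,\dots)$. We call \eqref{qkp} the \emph{quantum KP hierarchy}.

At the critical level $\kappa=0$ these become the Gaudin model, the classical Kadomtsev--Petviashvili (KP) hierarchy and the classical CM system. The passage from (i) to (ii) is then the main theorem of \cite{ALTZ}: the master $T$-operator of the Gaudin model is a KP tau-function. Its untwisted version was found independently by Karp and Purbhoo \cite{KP}. Karp, Mukhin and Tarasov \cite{KMT} identified the coefficients of this operator with universal Pl\"ucker coordinates for spaces of quasi-exponentials. The passage between (ii) and (iii), for scalar tau-functions, is due to Krichever \cite{Kr}, Shiota \cite{Sh} and Wilson \cite{Wi}. All these results concern $\kappa=0$. For $\kappa\ne0$ the Matsuo--Cherednik correspondence \cite{Ma,Ch,ZZ} connects (i) with (iii), without a tau-function in between.

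Our results hold for all $\kappa\in\CC$.
\begin{itemize}
\item We define a master $T$-operator for the KZ connection. At $\kappa=0$ it equals the operator of \cite{ALTZ} (Proposition~\ref{limit}). It satisfies \eqref{qkp} (Theorem~\ref{direct}).
\item Conversely, every solution of \eqref{qkp} that is monic of degree $n$ in $t_1$ is a homomorphic image of one universal solution, $\prod_i(-x_i(\bt))$, where $x_i(\bt)$ are the coordinates of quantum CM particles in the Heisenberg picture (Theorem~\ref{converse}). This is the main result. No genericity is assumed, either of $\kappa$ or of the solution.
\item Every polynomial relation among the coefficients of the universal solutions that holds for all $n$ follows from \eqref{qkp}, up to cancelling powers of $T(0)$. These relations define a flat deformation of the Pl\"ucker algebra (Theorem~\ref{complete}).
\end{itemize}
The two situations correspond as follows.
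\begin{center}
\begin{tabular}{ccc}
\bf Critical level && \bf Arbitrary level\\[5pt]
Gaudin Hamiltonians &$\longrightarrow$& KZ connection\\
Miwa shift $[z^{-1}]$ &$\longrightarrow$& shift $(1-\kappa)[z^{-1}]$\\
KP equation &$\longrightarrow$& noncommutative KP equation\\
functions on the CM phase space &$\longrightarrow$& spherical Cherednik algebra
\end{tabular}
\end{center}

Several ingredients are known. Tau-functions with noncommuting values were proposed in \cite{GKLMM}, and Bourgine and Garbali \cite{BG} used screening charges to deform the bilinear identity of the 2D Toda hierarchy. Once the master $T$-operator is written through Dunkl operators, Theorem~\ref{direct} follows from two facts which we reprove. The first is the observation of Gaiotto and Rap\v c\'ak \cite{GR} that products of Miura operators produce CM Hamiltonians. The second is that Miura operators commute with screening charges \cite{FL}. At $\kappa=0$ the relation between the Gaudin model and the Cherednik algebra goes back to \cite{MTV}.

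To our knowledge the converse theorem has not appeared before. For generic $\kappa$ its first step could be taken from the description of $W$-algebras as kernels of screening charges \cite{FF}. That description fails at some rational levels \cite{Ka}, and Appendix~\ref{appC} gives an argument that covers them too.

\section{The Gaudin model as a limit of the KZ connection}

Let $\cV=(\CC^N)^{\otimes n}$ and let $h$ be an $N\times N$ matrix, the twist. Write $h_i$ for $h$ acting in the $i$-th factor and $P_{ij}$ for the permutation of two factors. The Gaudin Hamiltonians and the commuting KZ operators are
\[
H_i=h_i+\sum_{j\ne i}\frac{P_{ij}}{x_i-x_j},\qquad \nabla_i=\kappa\p_{x_i}-H_i .
\]
The master $T$-operator of \cite{ALTZ} is
\begin{equation}\label{TG}
T^G(x,\bt)=(x-x_n+{\sf d}_n)\cdots(x-x_1+{\sf d}_1)\exp\Bigl(\sum_{k\ge1}t_k\tr h^k\Bigr),
\end{equation}
where ${\sf d}_i=\sum_{a,b}e^{(i)}_{ab}\,\p/\p h_{ba}$ is the matrix derivative in the $i$-th factor.

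The rational Cherednik algebra $\sH=\sH_{n,\kappa}$ is generated by commuting elements $x_1,\dots,x_n$, commuting elements $y_1,\dots,y_n$, and the group $S_n$ permuting both sets. With $s_{ij}$ denoting transpositions, the remaining relations are
\begin{equation}\label{cher}
[x_i,y_j]=-s_{ij}\quad(i\ne j),\qquad [x_i,y_i]=\kappa+\sum_{j\ne i}s_{ij}.
\end{equation}
Put $\se=\frac1{n!}\sum_{\sigma\in S_n}\sigma$. The spherical algebra $\se\sH\se$ has unit $\se$. We use the following standard facts \cite{EG}.
\begin{itemize}
\item[(H1)] The monomials $x^\alpha y^\beta\sigma$ form a basis of $\sH$, with structure constants polynomial in $\kappa$. For the filtration by degree in the $x_i$, or in the $y_i$, one has $\gr\se\sH\se=\CC[x,y]^{S_n}$. In particular, $\se\sH\se$ has no zero divisors.
\item[(H2)] The algebra $\sH$ acts on $\CC[y_1,\dots,y_n]$ by the Dunkl operators
\[
x_i=\kappa\p_{y_i}+\sum_{j\ne i}(y_i-y_j)^{-1}(1-s_{ij}).
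\]
This action is faithful if $\kappa\ne0$.
\item[(H3)] If $\kappa=0$, symmetric polynomials in the $x_i$ are central in $\sH$, and $\se\sH\se$ is the algebra of functions on the completed CM phase space.
\end{itemize}

The subalgebra $\CC[y]\rtimes S_n$ acts on $\cV$ by $y_i\mapsto h_i$, $s_{ij}\mapsto-P_{ij}$. The induced $\sH$-module is $\cV[x_1,\dots,x_n]$. If $K_{ij}$ exchanges $x_i$ and $x_j$, the action on it is
\begin{equation}\label{kzrep}
s_{ij}=-P_{ij}K_{ij},\qquad y_i=-\nabla_i+\sum_{j\ne i}\frac1{x_i-x_j}\,s_{ij}.
\end{equation}
Thus $\se\sH\se$ acts on the space $\cV^-=\se\,\cV[x_1,\dots,x_n]$ of antisymmetric vector-valued polynomials. Moving the $s_{ij}$ to the right shows that it acts by polynomials in the $\nabla_i$ with scalar rational coefficients. For example, if ${\cal H}_k=\sum_iy_i^k$, then
\[
{\cal H}_2\big|_{\cV^-}=\sum_i\nabla_i^2-\sum_{i<j}\frac{2(1-\kappa)}{(x_i-x_j)^2}
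\]
is the quantum CM Hamiltonian.

At a point with distinct coordinates, elements of $\cV^-$ have arbitrary jets. Hence a differential operator is determined by its action on $\cV^-$. For $\kappa\ne0$ the principal symbol of a nonzero element of $\se\sH\se$ is its leading term in $y$, rescaled. So for $\kappa\neq0$ the action on $\cV^-$ is faithful.

\section{The master $T$-operator and the quantum KP hierarchy}

\subsection{The master $T$-operator}

We encode the times in the series $f(y)=\sum_{k\ge1}kt_ky^{k-1}$ and set $x_i(\bt)=x_i-f(y_i)$. For $i\neq j$ the commutator
\[
[x_i,f(y_j)]=-s_{ij}\,\frac{f(y_i)-f(y_j)}{y_i-y_j}
\]
is symmetric in $i,j$. Therefore the $x_i(\bt)$ commute. For polynomial $f$, the substitution $x_i\mapsto x_i(\bt)$ is an automorphism of $\sH$ fixing the $y_i$ and $S_n$. Define
\begin{equation}\label{tau}
\tau_n(x,\bt)=\se\prod_{i=1}^n\bigl(x-x_i(\bt)\bigr),\qquad \tau_n(\bt)=\tau_n(0,\bt).
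\end{equation}
This series has coefficients in $\se\sH\se$ and is a monic polynomial of degree $n$ in $x+t_1$. Since $[x_i,{\cal H}_k]=\kappa ky_i^{k-1}$, it obeys the Heisenberg equations $\kappa\p_{t_k}\tau_n=[{\cal H}_k,\tau_n]$. The \emph{master $T$-operator of the KZ connection} is
\[
T^\kappa(x,\bt)=\exp\Bigl(\sum_{k\geq1}t_k\tr h^k\Bigr)\,\tau_n(x,\bt)\big|_{\cV^-}.
\]

\begin{prop}\label{limit}
At $\kappa=0$ the operator $T^\kappa(x,\bt)$ is multiplication by the matrix \eqref{TG}.
\end{prop}

\begin{proof}
Let ${\sf B}_k\subset\sH$ be generated by the $y_i$ and $s_{ij}$ with $i,j\le k$. For $b\in{\sf B}_{k-1}$,
\[
b\,\bigl(x-x_k+f(y_k)\bigr)=(x-x_k)\,b+[x_k,b]+b\,f(y_k).
\]
The derivation $b\mapsto[x_k,b]\in{\sf B}_k$ sends $y_i$ to $-s_{ik}$ and $s_{ij}$ to $0$. In the representation $\cV$ it becomes ${\sf d}_k$, because ${\sf d}_kh_i=P_{ik}$. Moreover, applying ${\sf d}_k$ to the exponential in \eqref{TG} multiplies it by $f(h_k)$. By induction on $k$,
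\[
\exp\Bigl(\sum_k t_k\tr h^k\Bigr)\prod_i\bigl(x-x_i(\bt)\bigr)\,v=T^G(x,\bt)\,v
\]
for every constant vector $v\in\cV$. At $\kappa=0$ the product on the left is central, by (H3) and the automorphism above. It therefore commutes with the $x_i$, and the equality extends to all of $\cV[x_1,\dots,x_n]$.
\end{proof}

\subsection{The bilinear identity}

The space $F=\CC[t_1,t_2,\dots]$ and its tensor powers carry two gradings: $t_k$ has \emph{weight} $k$ and \emph{degree} $1$. For a subspace $E$ graded by weight, $E[d]$ denotes its part of weight $d$, and $\gr E$ the span of the top-degree parts of its elements. Note that $\dim(\gr E)[d]=\dim E[d]$. A formal series with coefficients in an algebra $\cA$ \emph{lies in $E$} if each of its weight components belongs to $\cA\otimes E$. All algebras are associative and unital over $\CC$.

For $P\in F\otimes F=\CC[\bt,\bt']$ put
\begin{equation}\label{Gamma}
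\Gamma(a)P=\frac{P(\bt-r[a],\bt'+r[a])-P(\bt,\bt')}{r}=\sum_{j\ge1}a^j\,\Gamma_jP,
\qquad S=\sum_{j\ge0}{\sf h}_j(\bt-\bt')\,\Gamma_{j+1},
\end{equation}
where $e^{\xi(\bt,z)}=\sum_j{\sf h}_j(\bt)z^j$. These operators are polynomial in $r$ on each weight space, and $S$ lowers weight by one. The integral in \eqref{qkp} means the coefficient of $z^{-1}$, which is $r\,S\bigl(T(\bt)T(\bt')\bigr)$. Accordingly, we call $T\in\cA[[\bt]]$ a \emph{solution of \eqref{qkp}} if $T(\bt)T(\bt')$ lies in
\[
K=\ker S .
\]
This also gives the identity a nontrivial meaning at $r=0$.

For instance, $\bt'=\bt-[a]$ gives $T(\bt-r[a])\,T(\bt-\kappa[a])=T(\bt)\,T(\bt-[a])$. The first two orders in $a$ are
\[
[T,\p_{t_1}T]=0,\qquad [T,\p_{t_2}T]=2\kappa\bigl(T\,\p_{t_1}^2T-(\p_{t_1}T)^2\bigr).
\]
So the hierarchy prescribes commutation relations as well as equations of motion.

\begin{theorem}\label{direct}
For all $n\ge1$ and $\kappa\in\CC$, the series $\tau_n(x,\bt)$ and the master $T$-operator $T^\kappa(x,\bt)$ are solutions of \eqref{qkp}.
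\end{theorem}

By Proposition~\ref{limit}, the case $\kappa=0$ is the theorem of \cite{ALTZ}. The proof rests on two lemmas. The first is the quantum form of the Sawada--Kotera formula \cite{SK}; see Appendix~\ref{appA}.

\begin{lemma}\label{match}
Define commuting operators $p_i=\kappa\p_{y_i}+\sum_{j\ne i}(y_i-y_j)^{-1}$. On symmetric polynomials in the representation {\rm(H2)},
\begin{equation}\label{matching}
\tau_n(\bt)=\sum_\mu\ \prod_{\{i,j\}\in\mu}\frac r{(y_i-y_j)^2}\ \prod_{l\ \text{\rm unmatched}}\bigl(f(y_l)-p_l\bigr),
\end{equation}
where $\mu$ runs over all matchings (sets of disjoint pairs) in $\{1,\dots,n\}$.
\end{lemma}

Introduce the bosonic current on $F$,
\[
J(y)=f(y)+r\sum_{k\ge1}y^{-k-1}\p_{t_k}.
\]
Let $J_a$ and $f_a$ refer to the $a$-th factor of $F^{\otimes M}$. For $M=2$ the Miura transformation reads
\begin{equation}\label{miura}
(J_1-\kappa\p_y)(J_2-\kappa\p_y)=\kappa^2\p_y^2-\kappa A\,\p_y+B,\qquad
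A=J_1+J_2,\quad B=J_1J_2-\kappa J_2'.
\end{equation}
Write $A=\sum A_jy^{-j-1}$ and $B=\sum B_jy^{-j-2}$. The modes $A_j,B_j$ lower weight by $j$. Let $W\subset F\otimes F$ be the smallest subspace that contains $1$ and is stable under all of them. Finally, expand
\begin{equation}\label{eps}
\prod_{a=1}^M\bigl(X+f_a(Y)\bigr)=X^M+\sum_{k=1}^M\sum_{j\ge0}\ep_{k,j}\,X^{M-k}Y^j,
\end{equation}
and let $\cP_M\subset F^{\otimes M}$ be the algebra generated by the $\ep_{k,j}$. The element $\ep_{k,j}$ has degree $k$ and weight $k+j$. The second lemma is proved in Appendix~\ref{appB}.

\begin{lemma}\label{fields}
{\rm(a)} $K$ is stable under all $A_j,B_j$. In particular, $W\subset K$.

{\rm(b)} $\gr W=\cP_2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{direct}]
Expand rational functions in the domain $|y_1|>\dots>|y_n|$. The contraction of $J(y_i)$ with $J(y_j)$ is $r(y_i-y_j)^{-2}$. By Wick's theorem, \eqref{matching} equals $\prod_i(J(y_i)-p_i)\cdot1$, where $1\in F$ and the $p_i$ remain differential operators. For $i\ne j$ the operators $J_1(y_i)-p_i$ and $J_2(y_j)-p_j$ commute. Hence
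\[
\tau_n(\bt)\,\tau_n(\bt')=\prod_{i=1}^n\bigl(p_i^2-A(y_i)\,p_i+B(y_i)\bigr)\cdot1 .
\]
Each $p_i$ commutes with the fields at the other points. So the right side is a sum of terms, each consisting of a product of fields $A,B$ applied to $1$, followed by a monomial in the $p_i$. It lies in $W\subset K$.

For $\kappa\ne0$, faithfulness in (H2) gives $S(\tau_n(\bt)\tau_n(\bt'))=0$ in $\se\sH\se$. By (H1) this identity is polynomial in $\kappa$, so it holds at $\kappa=0$ too. Lastly, $S$ commutes with the simultaneous shift of $t_1,t_1'$ by $x$, and with multiplication by functions of $\bt+\bt'$. This gives the claim for $\tau_n(x,\bt)$ and $T^\kappa(x,\bt)$.
\end{proof}

\subsection{The Miura form of the bilinear identity}

The proof shows that $\tau_n(\bt)\tau_n(\bt')$ lies in $W$, which can be strictly smaller than $K$. For example, at $r=1/2$ both Schur functions $s_{(2,1)}(\bt-\bt')$ and $s_{(1,1,1)}(\bt-\bt')$ belong to $K$, whereas the functions of $\bt-\bt'$ in $W[3]$ form a line. Such extra vectors never occur for nondegenerate solutions.

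\begin{theorem}\label{equiv}
Let $\kappa\in\CC$ and $T\in\cA[[\bt]]$. Assume that $T(0)$ is neither a left nor a right zero divisor. Then $T$ solves \eqref{qkp} if and only if $T(\bt)T(\bt')$ lies in $W$.
\end{theorem}

This is the key step towards the converse theorem. Its proof occupies Appendix~\ref{appC}.

\begin{cor}\label{dual}
Under the same assumption, and for $r\ne0$, the series $T(\bt)$ solves \eqref{qkp} with parameter $r$ if and only if $T(-r\bt)$ solves it with parameter $1/r$.
\end{cor}

\begin{proof}
In the variables $-\bt/r$ and with parameter $1/r$, the operator $J-\kappa\p_y$ is replaced by $-r^{-1}(J-\kappa\p_y)$. So the space $W$ is the same.
\end{proof}

\subsection{The Baker--Akhiezer functions}

The monic polynomial $\tau=\tau_n(x,\bt)$ is invertible as a Laurent series in $x^{-1}$. Put
\[
\psi=\tau(\bt)^{-1}\tau(\bt-r[z^{-1}])\,e^{xz+\xi(\bt,z)},\qquad
\psi^*=\tau(\bt+r[z^{-1}])\,\tau(\bt)^{-1}e^{-xz-\xi(\bt,z)} .
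\]
Theorem~\ref{direct} gives $\res_z\psi(\bt,z)\psi^*(\bt',z)=0$, where $\res_z$ is the coefficient of $z^{-1}$. This yields a quantum version of Krichever's theorem on the motion of poles.

\begin{cor}
The function $\phi=r\,\se\sum_i(x-x_i(\bt))^{-1}$ solves the noncommutative KP equation
\[
\bigl(4\phi_{t_3}-\phi_{xxx}-6\phi_x^2\bigr)_x-3\phi_{t_2t_2}+6[\phi_x,\phi_{t_2}]=0 .
\]
\end{cor}

\begin{proof}
We have $\psi=(1-\phi z^{-1}+\dots)e^{xz+\xi}$. There is a unique differential operator $L_k$ in $x$ such that $\chi=(\p_{t_k}-L_k)\psi$ is $O(z^{-1})e^{xz+\xi}$. Suppose that $\chi=(\chi_mz^{-m}+\dots)e^{xz+\xi}$. Apply $\p_{t_1'}^{m-1}$ to $\res_z\chi(\bt,z)\psi^*(\bt',z)=0$ and set $\bt'=\bt$. This gives $\chi_m=0$. Hence $\chi=0$, and the operators $\p_{t_k}-L_k$ commute.

Here $L_2=\p_x^2+2\phi_x$ and $L_3=\p_x^3+3\phi_x\p_x+v$ with $v=O(x^{-1})$. The coefficient of $\p_x$ in their compatibility condition gives $v=\frac32(\phi_{t_2}+\phi_{xx})$. The free term is the stated equation.
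\end{proof}

\section{Zeros of polynomial solutions as quantum Calogero--Moser particles}

\subsection{The converse theorem}

A series is \emph{monic of degree $n$} if it has the form $T=t_1^n+\sum_{k=1}^na_k(t_2,t_3,\dots)\,t_1^{n-k}$, where the $a_k$ are arbitrary formal series.

\begin{theorem}\label{converse}
Let $\kappa\in\CC$ and $n\ge1$, and let $\cA$ be any algebra. A series $T\in\cA[[\bt]]$, monic of degree $n$, solves \eqref{qkp} if and only if $T=\rho(\tau_n)$ for a homomorphism $\rho:\se\sH_{n,\kappa}\se\to\cA$. The homomorphism is unique.
\end{theorem}

For $\kappa\ne0$ the action on $\cV^-$ is faithful. Thus, once the scalar exponential is removed, every relation among the coefficients of the KZ master $T$-operator follows from \eqref{qkp} and monicity. For $\kappa=0$ and $\cA=\CC$ the theorem recovers the parametrization of such tau-functions by the CM phase space \cite{Sh,Wi}.

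For a subspace $E\subset F\otimes F$ write
\[
E_{(a)}=F^{\otimes(a-1)}\otimes E\otimes F^{\otimes(M-a-1)},\qquad
E^{[M]}=\bigcap_{a=1}^{M-1}E_{(a)}\subset F^{\otimes M}.
\]
We need two more lemmas, proved in Appendices~\ref{appD} and~\ref{appE}.

\begin{lemma}\label{degree}
A solution of \eqref{qkp} that is monic of degree $n$ has total degree at most $n$ in $\bt$.
\end{lemma}

\begin{lemma}\label{jets}
The $\ep_{k,j}$ are algebraically independent, and $(\cP_2)^{[M]}=\cP_M$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $\cU$ be the algebra generated by the coefficients of a monic series $T$ of degree $n$, subject to $S(T(\bt)T(\bt'))=0$. Theorem~\ref{direct} gives a homomorphism $\cU\to\se\sH\se$ with $T\mapsto\tau_n$. We must show that it is bijective.

The series $T(t_1+x,t_2,\dots)$ is a solution over $\cU[x]$. Its value at $\bt=0$ is monic in $x$, hence not a zero divisor. Apply Theorem~\ref{equiv} and put $x=0$. We find that $T(\bt)T(\bt')$ lies in $W$.

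\emph{Step 1: passing to symbols.}
Filter $\cU$ by giving order $n-k$ to the coefficients of the monomials of degree $k$ in $T$. By Lemma~\ref{degree} all orders are nonnegative. Let $\bar T$ be the series formed by the symbols of these coefficients. Its coefficients generate $\gr\cU$.

Choose a basis $w_\beta$ of $W[d]$ whose top-degree parts $\bar w_\beta$ are linearly independent, and let $k_\beta=\deg w_\beta$. Write the component of weight $d$ of $T(\bt)T(\bt')$ as $\sum c_\beta w_\beta$. Its terms of degree $k$ have order at most $2n-k$. By descending induction on $k_\beta$, the coefficient $c_\beta$ has order at most $2n-k_\beta$. Taking symbols, we see that $\bar T(\bt)\bar T(\bt')$ lies in $\gr W=\cP_2$. In particular, it is symmetric in $\bt,\bt'$. So $\gr\cU$ is commutative.

\emph{Step 2: a multiplicative function of monic polynomials.}
Regard $\bar T$ as a function of $f$. By Lemma~\ref{jets}, there is a unique series $Q_M$ in the $\ep_{k,j}$, with coefficients in $\gr\cU$, such that
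\[
\bar T(f_1)\cdots\bar T(f_M)=Q_M(\ep).
\]
We claim that $Q_M$ has degree at most $n$ as a series in the variables $\ep_{k,j}$. Suppose that a weight component has degree $\ell$ in these variables, with top part $Q^{\rm top}$. Its terms of degree $\ell$ in $f_1$ are obtained by evaluating $Q^{\rm top}$ on the coefficients of $f_1(Y)\prod_{a\ge2}(X+f_a(Y))$. These coefficients are algebraically independent: apply Lemma~\ref{jets} to $M-1$ factors and use that a generic $f_1$ is an invertible series. So the terms in question do not vanish, and $\ell\le n$.

Consequently, $Q_M$ can be evaluated on any $G\in\CC[X,Y]$ that is monic of degree $M$ in $X$, through the coefficients in \eqref{eps}. Uniqueness of the series gives $Q_{M+M'}(GG')=Q_M(G)Q_{M'}(G')$.

\emph{Step 3: a norm on $\CC[X,Y]$.}
For $c\in\CC$ and $G_0$ of degree less than $M$ in $X$, put
\[
\nu_M(cX^M+G_0)=c^n\,Q_M(X^M+G_0/c).
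\]
By Step 2 this is a homogeneous polynomial function of degree $n$, defined also at $c=0$. It satisfies $\nu_{M+M'}(GG')=\nu_M(G)\nu_{M'}(G')$. The value $\nu_1(1)$ is the coefficient of $t_1^n$ in $\bar T$, which is $1$. Taking $G'=1$ shows that $\nu_{M+1}$ extends $\nu_M$.

We obtain a multiplicative map $\nu:\CC[X,Y]\to\gr\cU$, homogeneous and polynomial of degree $n$. As in Roby's theory of norms \cite{Ro}, polarization gives a linear map
\[
\theta:\bigl(\CC[X,Y]^{\otimes n}\bigr)^{S_n}\to\gr\cU,\qquad\theta(G^{\otimes n})=\nu(G).
\]
It is an algebra homomorphism because the tensors $G^{\otimes n}$ span its domain. It is surjective because $\nu(X+f(Y))=\bar T(f)$ for all polynomials $f$.

\emph{Step 4: comparison.}
Filter $\se\sH\se$ by degree in the $x_i$. The map $\cU\to\se\sH\se$ respects the filtrations and sends $\bar T(f)$ to $\prod_i(f(y_i)-x_i)$. By uniqueness of $Q_M$, it sends $\nu(G)$ to $\prod_iG(-x_i,y_i)$. Hence the composition
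\[
\bigl(\CC[X,Y]^{\otimes n}\bigr)^{S_n}\xrightarrow{\ \theta\ }\gr\cU\longrightarrow\gr\se\sH\se=\CC[x,y]^{S_n}
\]
is bijective. Since $\theta$ is surjective, the second arrow is bijective. Both filtrations are exhaustive and bounded below, so $\cU\cong\se\sH\se$.
\end{proof}

\subsection{Completeness of the functional relations}\label{secrel}

Let $F^*$ be the dual of $F$, graded by weight. An element of its tensor algebra is a noncommutative polynomial in the Taylor coefficients of an unknown series $T$. Let $u\in F^*[0]$ be the coefficient $T(0)$. The coefficients of the bilinear identity span $K^\perp\subset F^*\otimes F^*$.

\begin{theorem}\label{complete}
For any $\kappa\in\CC$ and any noncommutative polynomial $\Phi$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\Phi(\tau_n)=0$ for all $n$;
\item[\rm(b)] $\Phi$ belongs to the ideal generated by $W^\perp$;
\item[\rm(c)] for some $m$, $u^m\Phi u^m$ belongs to the ideal generated by $K^\perp$.
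\end{itemize}
Modulo these relations, the span of the products of $M$ coefficients has the weight generating function $\prod_{j\ge1}(1-q^j)^{-\min(j,M)}$, independently of $\kappa$.
\end{theorem}

At $\kappa=0$ we have $K=W$ (Appendix~\ref{appC}), and the quotient is the Pl\"ucker algebra of the Sato Grassmannian.

\begin{proof}
The implication (b)$\Rightarrow$(c) is Lemma~\ref{torsion}. The implication (c)$\Rightarrow$(a) follows from Theorem~\ref{direct}, since $\se\sH\se$ has no zero divisors.

Assume (a). Grade $\sH$ by $\deg y_i=1$, $\deg x_i=-1$. The part $\Phi_{M,d}$ of length $M$ and weight $d$ takes on $\tau_n$ a value of degree $d-nM$. For large $n$ these degrees are distinct, so each $\Phi_{M,d}(\tau_n)$ vanishes.

Fix such an $n\ge d$. Apply all linear functionals on $\se\sH\se$ to the component of weight $d$ of $\tau_n(f_1)\cdots\tau_n(f_M)$, and let $E$ be the resulting subspace. Then $\Phi_{M,d}\in E^\perp$ and $E\subset W^{[M]}[d]$. Lemmas~\ref{fields} and~\ref{jets} give
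\begin{equation}\label{incl}
\gr E\subset\bigl(\gr W^{[M]}\bigr)[d]\subset\cP_M[d].
\end{equation}
The terms of degree $k$ of the product have degree at most $nM-k$ in the $x_i$. Their symbols add up to $\prod_iG(-x_i,y_i)$, where $G$ is \eqref{eps}. Any monomial of weight $d$ in the $\ep$'s has at most $n$ factors. It therefore occurs in this product, up to sign, as the coefficient of some $x^\alpha y^\beta$. Lift that coefficient to a functional on $\se\sH\se$ that vanishes on elements of degree less than $|\alpha|$ in the $x_i$. The lift produces an element of $E$ whose top-degree part is the given monomial, up to sign.

So both inclusions in \eqref{incl} are equalities, and $E=W^{[M]}[d]$. This proves (b). The last assertion follows by counting monomials in the $\ep_{k,j}$.
\end{proof}

\section{Concluding remarks}

The KP property of the Gaudin master $T$-operator is the case $\kappa=0$ of an equivalence between the bilinear identity and the CM system that holds at every level. As a check, Corollary~\ref{dual} and Theorem~\ref{converse} give an isomorphism between the spherical algebras with couplings $c=1/\kappa$ and $1-c$, for $\kappa\neq0,1$. This is the familiar symmetry of the CM potential $c(c-1)/x^2$.

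We have kept vector representations at the marked points, as in \cite{ALTZ}. At the critical level, fusion to higher representations produces solutions for which $T(x,0)$ has multiple roots identically. For $\kappa\notin\mathbb Q$ there are no such monic solutions over a nonzero algebra. Indeed, $\se\sH\se$ is then simple \cite{BEG}, so the homomorphism in Theorem~\ref{converse} cannot kill the discriminant $\se\prod_{i<j}(x_i-x_j)^2$.

Spin chains and the qKZ equation, as well as the trigonometric and elliptic models, are not treated here.

\section*{Appendix: Proofs and details}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{subsection}
\numberwithin{theorem}{subsection}

\subsection{Proof of Lemma~\ref{match}}\label{appA}

Write $\p_i=\p_{y_i}$, $y_{ij}=y_i-y_j$ and $\eta_i=\kappa\p_i-f(y_i)$. For $I\subset\{1,\dots,n\}$ let $\Delta_I$ be the Vandermonde product in the $y_i$, $i\in I$, and set
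\[
D_I=\sum_{I'\subset I}\frac{\bigl(\prod_{i\in I'}\p_i\bigr)\Delta_I}{\Delta_I}\ \prod_{i\in I\setminus I'}\eta_i .
\]
We claim that for $I=\{1,\dots,k\}$
\begin{equation}\label{rec}
D_I=\eta_kD_{I\setminus k}+\sum_{j<k}y_{kj}^{-1}\bigl(D_{I\setminus k}-D_{I\setminus j}\bigr).
\end{equation}
Since $\eta_k$ commutes with $D_{I\setminus k}$, every term can be written with the $\eta$'s on the right, and we may treat them as constants. Put $\Pi_j=\prod_{i\in I\setminus j}y_{ji}$. For any monic polynomial $Q$ of degree $k-1$, Lagrange interpolation gives
\[
\Delta_I=\sum_{j\in I}\frac{\Delta_I}{\Pi_j}\,Q(y_j),\qquad \frac{\Delta_I}{\Pi_j}=\pm\Delta_{I\setminus j}.
\]
Apply $\prod_{i\in I}(\eta_i+\p_i)$ and divide by $\Delta_I$:
\[
D_I=\sum_{j\in I}D_{I\setminus j}\,\frac{\eta_jQ(y_j)+Q'(y_j)}{\Pi_j}.
\]
Specializing to $Q(y)=\prod_{i<k}(y-y_i)$ gives \eqref{rec}.

By (H2), \eqref{rec} and induction on $k$, the product $x_k(\bt)\cdots x_1(\bt)$ acts on symmetric polynomials as $D_{\{1,\dots,k\}}$.

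Now take $k=n$ and put $w_i=\p_i\log\Delta$, where $\Delta=\Delta_{\{1,\dots,n\}}$. For $i\ne j$ we have $\p_iw_j=y_{ij}^{-2}$, and derivatives of $\log\Delta$ in three distinct variables vanish. Hence
\[
D_{\{1,\dots,n\}}=\sum_\mu\prod_{\{i,j\}\in\mu}y_{ij}^{-2}\ :\!\!\prod_{l\ \rm unmatched}(\eta_l+w_l)\!:\,,
\]
where the colons place the $\eta$'s on the right. Normal ordering an ordinary product of factors $\eta_l+w_l$ produces a sum over matchings with $\kappa y_{ij}^{-2}$ for each pair. Since $r+\kappa=1$, we may remove the colons if we replace $y_{ij}^{-2}$ by $ry_{ij}^{-2}$. As $\eta_l+w_l=p_l-f(y_l)$, multiplication by $(-1)^n$ gives \eqref{matching}. \qed

\subsection{Proof of Lemma~\ref{fields}}\label{appB}

(a) We have $rS=\res_zV(z)$, where
\[
V(z)=e^{\xi(\bt-\bt',z)}\exp\Bigl(-r\sum_{k\ge1}\frac{z^{-k}}k(\p_{t_k}-\p_{t'_k})\Bigr),
\qquad \p_zV={:}(J_1-J_2)(z)V(z){:}\,.
\]
In this appendix the colons place derivatives in the times on the right. Put $\tilde J_1=J_1+r/y$, $\tilde J_2=J_2-r/y$ and $\tilde B=\tilde J_1\tilde J_2-\kappa\tilde J_2'$.

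The products $\tilde J_1(y)V(z)$ and $V(z)J_1(y)$ are the expansions of ${:}J_1V{:}+rV/(y-z)$ for $|y|>|z|$ and $|y|<|z|$, respectively. The same holds for $J_2$ with $-r$ in place of $r$. Therefore $\tilde B(y)V(z)$ and $V(z)B(y)$ are the two expansions of
\[
{:}B(y)V(z){:}-\frac r{y-z}\,{:}(J_1-J_2)(y)V(z){:}-\frac{r(r+\kappa)}{(y-z)^2}\,V(z).
\]
Since $r+\kappa=1$, their difference is the total derivative
\[
-r\,\p_z\Bigl(V(z)\sum_{k\in\mathbb Z}z^ky^{-k-1}\Bigr).
\]
Thus $\tilde B(y)S=SB(y)$, and likewise $A(y)S=SA(y)$. Both identities are polynomial in $r$, so they hold at $r=0$ too. Together with $S1=0$, this proves (a).

(b) For $r=0$ the fields are multiplication by $f_1+f_2$ and by $f_1f_2-f_2'$. The claim then follows from the algebraic independence in Lemma~\ref{jets}.

For $r\ne0$ put $\varphi=J_1-J_2$. Then
\[
B=\tfrac14\,{:}A^2{:}-\tfrac\kappa2A'-rL,\qquad L=\frac{{:}\varphi^2{:}-2\kappa\varphi'}{4r}=\sum_jL_jy^{-j-2}.
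\]
The $L_j$ are the usual free-field Virasoro generators. They commute with $A$, and $L_j1=0$ for $j\ge-1$. So $W$ is spanned by monomials in $\bt+\bt'$ times the vectors $L_{-j_1}\cdots L_{-j_k}1$ with $j_1\ge\dots\ge j_k\ge2$. Up to nonzero factors, the top-degree parts of these elements are the distinct monomials in the coefficients of $f_1+f_2$ and $(f_1-f_2)^2$. By Lemma~\ref{jets} they form a basis of $\cP_2$. \qed

\subsection{Proof of Theorem~\ref{equiv}}\label{appC}

We use the notation of Section~\ref{secrel}. Let $R$ be the tensor algebra of $F^*$ modulo the ideal generated by $K^\perp$. Its part of length $M$ is dual to $K^{[M]}$. A solution $T$ over $\cA$ defines a homomorphism $R\to\cA$ with $u\mapsto T(0)$. Since $W\subset K$, Theorem~\ref{equiv} follows from the next lemma.

\begin{lemma}\label{torsion}
If $\Phi$ belongs to the ideal generated by $W^\perp$, then $u^m\Phi u^m=0$ in $R$ for some $m$.
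\end{lemma}

\paragraph{The cases $r=0$ and $r=1$.}
Here we show that $K=W$. By Lemmas~\ref{fields}(b) and~\ref{jets},
\[
\dim W[d]=\dim F^{\otimes2}[d]-\dim F^{\otimes2}[d-1].
\]
So it is enough to show that $S$ is surjective.

For $r=0$, $S$ is a locally nilpotent derivation with $St_1=-1$. Such a derivation is surjective.

For $r=1$ we use the Frenkel--Kac construction \cite{FK}. On $\bigoplus_{l\in\mathbb Z}F^{\otimes2}\zeta^l$, the operator equal to $\zeta\res_zz^{2l}V(z)$ on the $l$-th summand is the raising operator of an $sl_2$ with Cartan element $2l$. This $sl_2$ preserves the finite-dimensional spaces on which the weight plus $l^2$ is fixed. The raising operator therefore maps the summand $l=0$ onto the summand $l=1$, and this map is $S$.

From now on $\kappa r\ne0$.

\paragraph{Moving the letter $u$.}
Let $v\in F[d]$ with $d>0$, and suppose that $v\otimes1\in K$. The ${\sf h}_j(\bt-\bt')$ are linearly independent over $\CC[\bt]$, so $v(\bt-r[a])=v(\bt)$. Then all first derivatives of the top-degree part of $v$ vanish, and $v=0$. In the same way, $1\otimes v\in K$ implies $v=0$.

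Dually, for a letter $\lambda\in F^*[d]$ with $d>0$, the word $\lambda u$ equals in $R$ a combination of words $\lambda'\lambda''$ of weight $d$ in which $\lambda''$ has positive weight. Inside a longer word, each such replacement increases the sum of position times weight over all letters. So the replacements terminate. There is a mirror statement for $u\lambda$. We conclude:
\begin{itemize}
\item[($*$)] Every word equals in $R$ a combination of words of the same length and weight in which all letters $u$ stand on the left. The same is true with ``right'' in place of ``left''.
\end{itemize}
A word of weight $d$ has at most $d$ letters of positive weight. Hence
\begin{equation}\label{bound}
\dim K^{[M]}[d]\le C(d)
\end{equation}
with $C(d)$ independent of $M$. Property ($*$) also reduces the lemma to the case $\Phi=w\in W^\perp$: in $u^m\Phi'w\Phi''u^m$ we move the letters $u$ towards $w$ from both sides.

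\paragraph{The induction.}
We use induction on the weight $d$ of $w$, noting that $W^\perp[0]=0$. Let $d\ge1$, and suppose that $u^mwu^m=0$ for all $w\in W^\perp$ of weight less than $d$. Call a position $a$ \emph{inner} if both $a-1$ and $M-a-1$ are at least $m+d$.

Let $a$ be inner, and let $\Phi',\Phi''$ be words of lengths $a-1$, $M-a-1$ and weights at most $d$. By ($*$), $\Phi'w\Phi''=0$ for every $w\in W^\perp$ of weight less than $d$. To state this dually, consider the projection
\[
\pi_a:F^{\otimes M}\to F^{\otimes(a-1)}\otimes(F^{\otimes2}/W)\otimes F^{\otimes(M-a-1)}.
\]
Then
\begin{equation}\label{proj}
\pi_aK^{[M]}[d']=0\quad(d'<d),\qquad
\pi_av=1\otimes v_a\otimes1\quad\bigl(v\in K^{[M]}[d]\bigr),
\end{equation}
for some $v_a\in(F^{\otimes2}/W)[d]$. It suffices to find one inner position with $\pi_aK^{[M]}[d]=0$. For then $u^{a-1}wu^{M-a-1}=0$ for all $w\in W^\perp[d]$.

\paragraph{An eigenvalue that detects the position.}
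Expand the Miura operator with $M$ factors:
\[
(J_1-\kappa\p_y)\cdots(J_M-\kappa\p_y)=\sum_{k=0}^MU_k(y)(-\kappa\p_y)^{M-k},
\qquad U_k(y)=\sum_jU_{k,j}\,y^{-j-k}.
\]
The mode $U_{k,j}$ lowers weight by $j$. Combine the factors $a$ and $a+1$ by \eqref{miura}. Each term of $U_k$ is then a product of derivatives of outer currents $J_b$, $b\ne a,a+1$, and at most one derivative of $A$ or $B$. (Derivatives of order zero are included.) By Lemma~\ref{fields}(a) and the definition of $W$, the modes $U_{k,j}$ preserve $K_{(a)}$ and $W_{(a)}$ for every $a$. So they preserve $K^{[M]}$ and act on the target of $\pi_a$.

Let $a$ be inner and $v\in K^{[M]}[d]$. We apply $U_{k,j}$ with $j\ge0$ to $1\otimes v_a\otimes1$. An outer current acting on $1$ strictly raises weight. Hence a term with an outer current contributes only through $A_iv_a$ or $B_iv_a$ with $i>0$. The field $B$ occurs together with an outer current only if $k\ge3$.

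The terms without outer currents come from
\[
(-\kappa\p_y)^{a-1}\bigl(\kappa^2\p_y^2-\kappa A\p_y+B\bigr)(-\kappa\p_y)^{M-a-1}.
\]
In $U_1$, $U_2$ and $U_3$ they are, respectively,
\[
A,\qquad B-\kappa(a-1)A',\qquad-\kappa(a-1)B'+\kappa^2\tbinom{a-1}2A''.
\]
By \eqref{proj}, $\pi_aU_{k,j}v=0$ for $j>0$. For $k=1$ this gives $A_jv_a=0$ for all $j>0$. For $k=2$ it then gives $B_jv_a=0$ for all $j>0$. Since $A_0=0$, it follows that
\[
\pi_aU_{3,0}\,v=2\kappa(a-1)\ 1\otimes B_0v_a\otimes1 .
\]
From the definition of the currents,
\[
B_0=\sum_{k\ge1}A_{-k}A_k-r\sum_{k\ge1}k\,(t_k\p_{t_k}+t'_k\p_{t'_k}),
\]
so $B_0v_a=-rd\,v_a$. We have proved that
\begin{equation}\label{eigen}
\pi_aU_{3,0}=-2\kappa rd\,(a-1)\,\pi_a\qquad\text{on }K^{[M]}[d].
\end{equation}

If $\pi_a$ does not vanish on $K^{[M]}[d]$, then $-2\kappa rd(a-1)$ is an eigenvalue of $U_{3,0}$ on this space. These numbers are distinct for different $a$. By \eqref{bound}, at most $C(d)$ inner positions have this property. For large $M$ there are more than $C(d)$ inner positions, and the induction is complete. \qed

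\subsection{Proof of Lemma~\ref{degree}}\label{appD}

We first derive a differential Fay identity. Let $SP=0$ and put $G(a)=\Gamma(a)P$.

At $\bt'=\bt-[a]$ we have ${\sf h}_j(\bt-\bt')=a^j$, so $G(a)=0$ there. At $\bt'=\bt-[a]-[b]$ we have ${\sf h}_j=(a^{j+1}-b^{j+1})/(a-b)$, so $G(a)=G(b)$ there. Differentiating $SP=0$ in $t_1$ gives
\[
\sum_{j\ge0}{\sf h}_j\,(\Gamma_{j+2}+\Gamma_{j+1}\p_{t_1})P=0.
\]
Consequently,
\begin{equation}\label{fay}
(a^{-1}-b^{-1})\,G(a)=\bigl(\Gamma(b)-\Gamma(a)\bigr)\p_{t_1}P\qquad\text{at }\bt'=\bt-[a]-[b].
\end{equation}
Define a linear operator by
\[
\Omega P=\bigl(\Gamma(a)P\bigr)\big|_{\bt'=\bt-[a]-[b]}-\bigl(\Gamma(a)P\bigr)\big|_{\bt'=\bt-[a]} .
\]
It is a second difference, so it lowers the degree in the times by at least two. If $SP=0$, the second term vanishes, and \eqref{fay} gives
\begin{equation}\label{drop}
\deg\Omega P\le\deg\p_{t_1}P-1 .
\end{equation}

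Now write $T(t_1+x,t_2,\dots)=\sum_{k=0}^nx^{n-k}c_k(\bt)$. Then $c_0=1$, $c_n=T$ and $\p_{t_1}c_k=(n-k+1)c_{k-1}$. We prove that $\deg c_k\le k$ by induction on $k$.

The series $\sum_{i+j=k}c_i(\bt)c_j(\bt')$ is killed by $S$. Each of its weight components has the form
\[
P=c(\bt)+c(\bt')+P_0,
\]
where $c$ is a weight component of $c_k$. By the induction hypothesis, $\deg P_0\le k$ and $\deg\p_{t_1}P\le k-1$. The operator $\Omega$ kills $c(\bt)$, so \eqref{drop} gives $\deg\Omega\,c(\bt')\le k-2$.

If $c$ has degree $\ell\ge2$ and top part $\bar c$, then the part of degree $\ell-2$ of $\Omega\,c(\bt')$ is
\[
-\sum_{i,j\ge1}\frac{a^ib^j}{ij}\,\p_{t_i}\p_{t_j}\bar c\ \ne0 .
\]
Hence $\ell\le k$. If $\ell\le1$ there is nothing to prove. \qed

\subsection{Proof of Lemma~\ref{jets}}\label{appE}

Fix $m$ and work over ${\cal O}=\CC[Y]/(Y^m)$. Monic polynomials $G\in{\cal O}[X]$ of degree $M$ form an affine space with coordinates $\ep_{k,j}$, $j<m$. Suppose that $G|_{Y=0}$ has distinct roots. By Hensel's lemma, $G$ splits into linear factors, uniquely up to order, and these depend locally holomorphically on $G$. Such $G$ are dense, which proves algebraic independence.

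The inclusion $\cP_M\subset(\cP_2)^{[M]}$ is clear from \eqref{eps}. Conversely, let $P\in(\cP_2)^{[M]}$ have weight $d$, and take $m\ge d$. Then $P$ is symmetric in $f_1,\dots,f_M$. It therefore defines a holomorphic function on the set of $G$ just described.

Suppose next that $G|_{Y=0}$ has one double root and that its other roots are simple. Near $G$, Hensel's lemma gives a holomorphic factorization into one quadratic factor and $M-2$ linear factors. By hypothesis, $P$ is a polynomial in the coefficients of these factors. So our function extends holomorphically to a neighbourhood of $G$.

The remaining polynomials form a set of codimension at least two. By Hartogs' theorem the function extends to the whole affine space. It is homogeneous for the positive weights $k+j$ of the coordinates $\ep_{k,j}$, and is therefore a polynomial. \qed

\begin{thebibliography}{99}
\bibitem{ALTZ} A.~Alexandrov, S.~Leurent, Z.~Tsuboi, A.~Zabrodin, \emph{The master $T$-operator for the Gaudin model and the KP hierarchy}, Nucl. Phys. B 883 (2014) 173--223.
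\bibitem{KP} S.~Karp, K.~Purbhoo, \emph{Universal Pl\"ucker coordinates for the Wronski map and positivity in real Schubert calculus}, arXiv:2309.04645.
\bibitem{KMT} S.~Karp, E.~Mukhin, V.~Tarasov, \emph{Positivity and universal Pl\"ucker coordinates for spaces of quasi-exponentials}, arXiv:2405.20229.
\bibitem{Kr} I.~Krichever, \emph{Rational solutions of the Kadomtsev--Petviashvili equation and integrable systems of $N$ particles on a line}, Funct. Anal. Appl. 12 (1978) 59--61.
\bibitem{Sh} T.~Shiota, \emph{Calogero--Moser hierarchy and KP hierarchy}, J. Math. Phys. 35 (1994) 5844--5849.
\bibitem{Wi} G.~Wilson, \emph{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. 133 (1998) 1--41.
\bibitem{Ma} A.~Matsuo, \emph{Integrable connections related to zonal spherical functions}, Invent. Math. 110 (1992) 95--121.
\bibitem{Ch} I.~Cherednik, \emph{Integration of quantum many-body problems by affine Knizhnik--Zamolodchikov equations}, Adv. Math. 106 (1994) 65--95.
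\bibitem{ZZ} A.~Zabrodin, A.~Zotov, \emph{KZ--Calogero correspondence revisited}, J. Phys. A 50 (2017) 205202.
\bibitem{GKLMM} A.~Gerasimov, S.~Khoroshkin, D.~Lebedev, A.~Mironov, A.~Morozov, \emph{Generalized Hirota equations and representation theory I}, Int. J. Mod. Phys. A 10 (1995) 2589--2614.
\bibitem{BG} J.-E.~Bourgine, A.~Garbali, \emph{A $(q,t)$-deformation of the 2d Toda integrable hierarchy}, arXiv preprint (2023).
\bibitem{GR} D.~Gaiotto, M.~Rap\v c\'ak, \emph{Miura operators, degenerate fields and the M2--M5 intersection}, JHEP 01 (2022) 086.
\bibitem{FL} V.~Fateev, S.~Lukyanov, \emph{The models of two-dimensional conformal quantum field theory with $Z_n$ symmetry}, Int. J. Mod. Phys. A 3 (1988) 507--520.
\bibitem{MTV} E.~Mukhin, V.~Tarasov, A.~Varchenko, \emph{Bethe algebra of Gaudin model, Calogero--Moser space and Cherednik algebra}, arXiv:0906.5185.
\bibitem{FF} B.~Feigin, E.~Frenkel, \emph{Integrals of motion and quantum groups}, Lecture Notes in Math. 1620 (1996) 349--418.
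\bibitem{Ka} H.~Kausch, \emph{Extended conformal algebras generated by a multiplet of primary fields}, Phys. Lett. B 259 (1991) 448--455.
\bibitem{EG} P.~Etingof, V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002) 243--348.
\bibitem{SK} K.~Sawada, T.~Kotera, \emph{Integrability and a solution for the one-dimensional $N$-particle system with inversely quadratic pair potentials}, J. Phys. Soc. Japan 39 (1975) 1614--1618.
\bibitem{Ro} N.~Roby, \emph{Lois polyn\^omes multiplicatives universelles}, C. R. Acad. Sci. Paris 290 (1980) A869--A871.
\bibitem{BEG} Yu.~Berest, P.~Etingof, V.~Ginzburg, \emph{Cherednik algebras and differential operators on quasi-invariants}, Duke Math. J. 118 (2003) 279--337.
\bibitem{FK} I.~Frenkel, V.~Kac, \emph{Basic representations of affine Lie algebras and dual resonance models}, Invent. Math. 62 (1980) 23--66.
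\end{thebibliography}

\end{document}
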